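# Observation Protocols with Effectively Regular Reachability Relation: A Dichotomy for Regular Topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular model checking encodes the configurations of a parameterized system as words and its steps as a transducer. If a transducer for the reachability relation is also available, then recurrent reachability and several almost-sure properties become decidable, by results of To and Libkin and of Esparza and Krasotin. Few models of distributed computing are known to provide such a transducer. We study *observation protocols*, in which an agent changes its state after observing a bounded number of other agents. We prove that on ordered arrays, and on nested arrays of any fixed depth, every reachable configuration is reachable in a number of parallel rounds that is independent of the number of agents. The reachability relation is therefore effectively regular. We then classify all communication topologies definable by finite automata. Either every observation protocol on the topology has such a bound, and safety and almost-sure liveness are decidable, or already safety is undecidable. It is decidable which case holds.

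## 1 Introduction

In regular model checking, a system with an arbitrary number of finite-state agents is described as a *regular transition system* (RTS). Configurations are words, and the transition relation is recognised by a transducer [6]. Verification of RTSs is undecidable, but the situation improves when the reachability relation is given by a transducer as well. To and Libkin showed that recurrent reachability is then decidable [19]. Esparza and Krasotin added almost-sure recurrent reachability and almost-sure termination for length-preserving systems [10].

The goal stated in [10] is to verify liveness of randomized distributed systems of every size. As that paper points out, the standard models of such systems do not have a regular reachability relation. It also explains that an overapproximation, as computed by regular abstraction frameworks [7], does not suffice by itself for almost-sure properties. This leaves the question of which distributed systems have an effectively regular reachability relation.

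We answer this question for *observation protocols*. A step changes the state of one agent, provided that there are witnesses in prescribed states and in prescribed positions relative to it. A typical guard is "some agent to my left, in my own group, is a candidate". The model contains the disjunctive systems of Emerson and Kahlon [9], immediate observation population protocols [2], and arrays with existential global conditions [1]. A *topology* specifies the relative positions that agents can distinguish. We allow every topology definable by finite automata.

Our main results are:

- On ordered arrays and nested arrays, each protocol has a constant $b$ such that $b$ parallel rounds suffice to reach any reachable configuration (Theorem 3.1). Iterating the transducer for one round therefore terminates and yields the exact reachability relation.
- Every regular topology is either *tame* or *wild*, and one can decide which (Theorem 4.1). On tame topologies the previous result holds for all protocols. On wild ones some protocol has a non-regular reachability relation.
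- Safety, recurrent reachability, and almost-sure recurrent reachability, termination and stabilisation are decidable on tame topologies and undecidable on wild ones (Corollary 5.1).
- On arrays, adding any regular test that is not already existential makes safety undecidable (Proposition 5.2).

| topology | earlier results | this paper |
|---|---|---|
| complete graph | decidable for one witness per guard [11, 16] | tame |
| unordered groups | decidable for one witness per guard [4] | tame |
| ordered array | coverability [1]; well-specification, conditionally [5] | tame |
| nested ordered arrays | none known to us | tame |
| line, ring | undecidability results go back to [3, 18] | wild |
| any regular topology | none known to us | decidable dichotomy |

*Table 1: Verification of observation protocols for all numbers of agents.*

**Ordered agents.** For anonymous agents, Esparza, Raskin and Weil-Kennedy prune a run by letting one agent arrive in a state as early as any other and leave it as late as any other [11]. Runs can then be compressed into boundedly many accelerated steps [16]. Van Bergerem et al. treat agents that compare data for equality [4]. Blondin et al. study ordered agents and characterise the languages computed by immediate observation. To our knowledge, they obtain decidability of well-specification only under an unproved conjecture [5]. Corollary 5.1 gives it unconditionally. The acceleration of Jonsson and Nilsson [13] assumes a bound on how often a position changes, whereas our agents may cycle forever.

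We reuse the splicing idea of [11], but it does not apply directly. An agent cannot follow the trajectory of another, because the witnesses of that trajectory may lie on its wrong side. Our proof rebuilds the left half of a run under an assumption about what the right half supplies, and conversely. Each half becomes a least fixed point, which we show is reached in a number of stages independent of the length of the run.

**Topologies.** We use Simon's factorisation theorem to show that a regular topology is either a relabelled nested array or contains long paths that guards can recognise. Structural alternatives of this kind come from the study of well-quasi-ordered graph classes by Daligault, Rao and Thomassé [8] and by Lopez and Dumas [14]. We prove the version we need from scratch.

## 2 Preliminaries

**Regular relations.** We write $[n]=\{1,\dots,n\}$. All relations on words in this paper are length-preserving. Such a relation is *regular* if it is a regular language over the alphabet of pairs of letters. Regular relations are effectively closed under Boolean operations, composition and projection. By Büchi's theorem, a language or relation is effectively regular if it is definable in monadic second-order logic (MSO) over the positions of a word.

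**Regular transition systems.** An RTS consists of a regular set $\mathcal I$ of initial configurations and a regular transition relation $\Delta$. We write $\mathit{Reach}$ for the reflexive and transitive closure of $\Delta$, and $T$ for the set of configurations without a successor.

For almost-sure (a.s.) properties, the transitions leaving a configuration carry arbitrary positive probabilities, and the property must have probability one from every initial configuration. Each configuration reaches only finitely many others. So a run almost surely enters a bottom strongly connected component, and then either terminates or visits all of that component infinitely often.

### 2.1 Observation protocols

**Definition 2.1.** A *regular topology* consists of a regular set $\mathcal K\subseteq\Lambda^+$ of *layouts*, a finite set of *colours*, and a colour $\chi_w(x,y)$ for each layout $w$ and each ordered pair of distinct positions of $w$. For each colour $\kappa$, the condition $\chi_w(x,y)=\kappa$ must be given by an MSO formula.

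We assume that $\chi_w(x,y)$ determines $\chi_w(y,x)$, which we call its *converse*. This loses nothing, since the two colours can be paired. Agents see the order of positions only if the colours reveal it.

The *nested array of depth $d$* has layouts $[d]^+$. The *level* of positions $x<y$ is $\max\{w_x,\dots,w_{y-1}\}$. The colour of a pair records its level and which position comes first. Depth 1 is the *ordered array*, and depth 2 is an array divided into consecutive groups.

**Definition 2.2.** An *observation protocol* has a finite set $Q$ of states and finitely many rules $(q,\gamma,q')$. The *guard* $\gamma(x)$ has the form $\exists y_1\cdots\exists y_k\,\psi$, where $\psi$ is a Boolean combination of atoms "$y=z$", "$y$ is in state $p$" and "$(y,z)$ has colour $\kappa$".

A *configuration* is a layout with a state at each position, written as a word over $\Lambda\times Q$. Its positions are called *agents*. A *step* chooses a rule $(q,\gamma,q')$ and an agent in state $q$ that satisfies $\gamma$, and changes its state to $q'$.

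The steps form a regular relation $\Delta$. In a *round*, a possibly empty set of agents apply rules simultaneously, and none of them uses another member of the set as a witness. The rounds form a relation $\Delta_\parallel$, which is reflexive and MSO-definable. The moves of a round can be executed one at a time, so
$$\Delta\subseteq\Delta_\parallel\subseteq\mathit{Reach}.$$
We say that a protocol has *bounded rounds* if $\mathit{Reach}=\Delta_\parallel^{\,b}$ for some $b$.

**Example 2.3.** On the nested array of depth 2, let each agent hold a bit and be a candidate or a follower. A candidate becomes a follower if it observes a candidate to its left in its own group. Any agent may flip its bit if it observes a candidate with the opposite bit. Initially all agents are candidates. The protocol has infinite runs, but it terminates almost surely, with one candidate per group and all bits equal.

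## 3 Nested arrays

**Theorem 3.1.** *Every observation protocol on a nested array has bounded rounds.*

We regard a part of the array as an open system, which receives information about the agents around it and supplies information to them. We show that these open systems have only finitely many behaviours, and that each behaviour can be carried out quickly.

### 3.1 Components

Fix a finite monoid $P$ with a partial order that is compatible with the product and has the unit $1$ as its least element. Deleting factors from a product can therefore only decrease it.

**Definition 3.2.** A *component* over a finite poset of *inputs* has finitely many states, an initial and a final state, an *output* $o(s)\in P$ for each state $s$, and transitions $s\xrightarrow{e}s'$ labelled by inputs. Every transition remains available if its input is increased.

A *scenario* is a word whose letters are inputs or *tests*, where a test is an element of $P$. A component *realises* a scenario if it can go from its initial to its final state while processing the letters in order:

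- for an input $e$, it takes any finite number of transitions labelled $e$, possibly none;
- for a test $x$, it takes no transition, and its current state $s$ must satisfy $o(s)\ge x$.

We write $C\equiv D$ if $C$ and $D$ realise the same scenarios. A component is *$b$-fast* if it realises each of its scenarios with at most $b$ transitions per input letter. A component with $n$ states is $n$-fast.

Now let the inputs be $P\times P\times E$ for a finite poset $E$. The *product* $C_1\cdots C_n$ has tuples of states as its states. Its initial and final states are the tuples of initial and final states, and its output is $o(s_1)\cdots o(s_n)$.

A transition of the product with input $(l,r,e)$ selects a set $Z\subseteq[n]$. The factors outside $Z$ *rest*. Each factor $i\in Z$ takes a transition with input $(l\,x_i,\ y_i\,r,\ e)$. Here $x_i$ and $y_i$ are the products, in order, of the outputs of the resting factors to the left and to the right of $i$.

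We may group consecutive factors and take the product of the products of the groups. Every transition of the grouped product is a transition of the ungrouped one. Conversely, a transition of the ungrouped product can be executed one factor at a time. So the two products are equivalent, and if the grouped one is $b$-fast, then so is the ungrouped one.

**Lemma 3.3.** *If $C_i\equiv D_i$ for all $i$, then $C_1\cdots C_n\equiv D_1\cdots D_n$. If moreover $D_1\cdots D_n$ is $b$-fast and every $C_i$ is $b'$-fast, then $C_1\cdots C_n$ is $bb'$-fast.*

*Proof.* Consider a realisation of a scenario by $D_1\cdots D_n$. Call its transitions and tests, in the order in which they occur, its *slots*. For each $i$, form a scenario $\sigma_i$ with one letter per slot. If $D_i$ takes a transition in the slot, the letter is the input it receives. Otherwise the letter is the test given by its current output. Then $D_i$ realises $\sigma_i$, and hence so does $C_i$.

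Execute these realisations of the $C_i$ slot by slot. Within a slot, the factors with an input letter take their transitions side by side, and rest once they have finished. Every other $C_i$ rests, with an output at least that of $D_i$. By monotonicity, we obtain transitions of $C_1\cdots C_n$, and all tests succeed.

This proves one inclusion between the sets of scenarios, and the other is symmetric. Under the additional assumptions we can use at most $b$ slots per input letter and at most $b'$ transitions per slot. ∎

### 3.2 Long products

Let $A$ be a finite set of components. We identify words over $A$ with products. Let $S$ be the disjoint union of the state sets of the members of $A$, and put
$$m=|S|,\qquad N=(m^2+1)(m+1).$$
A word is *complete* if every member of $A$ occurs in it. It is *rich* if it is a concatenation of $2Nm|P|$ complete words. The following lemma is the core of the paper.

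**Lemma 3.4.** *Let $\alpha,\omega\in A^*$ be complete, let $u\in A^*$ be arbitrary, and let $v\in A^*$ be rich. If $\alpha u\omega$ realises a scenario with at most $b$ transitions per input letter, then so does $\alpha v\omega$.*

*Proof.* Fix the realisation and number its slots $1,\dots,\theta$. If slot $t$ is a transition, let $(l_t,r_t,e_t)$ be its input. We construct a realisation by $\alpha v\omega$ that uses the same slots.

For $Y\subseteq S$, let $\top(Y)$ be the greatest element of the submonoid generated by $\{o(s):s\in Y\}$. It exists, because the product of all elements of this submonoid lies above each of them. It is monotone in $Y$, and it is a product of at most $|P|$ generators.

A *trajectory* of $a\in A$ is a sequence $s_0,\dots,s_\theta$ of states of $a$ from its initial to its final state. It *holds* $s$ in slot $t$ if $s_{t-1}=s_t=s$, and otherwise it *moves* in slot $t$.

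A *supply* $X$ assigns a set $X(t)\subseteq S$ to each slot. For supplies $X$ and $Y$, a trajectory is *$(X,Y)$-valid* if it never moves in a test slot, and each of its moves $s_{t-1}\to s_t$ is a transition with input
$$\big(\,l_t\cdot\top(X(t)),\ \ \top(Y(t))\cdot r_t,\ \ e_t\,\big).$$
We apply the same terms to initial and final pieces, that is, to sequences $s_0,\dots,s_i$ starting in an initial state and sequences $s_i,\dots,s_\theta$ ending in a final state.

Let $H(t)$ be the set of states held in slot $t$ by the factors of the given realisation. Define supplies by $X_0(t)=\emptyset$ and
$$X_{j+1}(t)=\{s:\text{some }(X_j,H)\text{-valid trajectory holds }s\text{ in slot }t\}.$$
By monotonicity, $X_0\subseteq X_1\subseteq\cdots$, where inclusion is slot by slot.

*Step 1: $H\subseteq X_n$ for $n=|\alpha u\omega|$.* We show by induction on $i$ that the trajectory of the $i$-th factor is $(X_{i-1},H)$-valid. When this factor moves in slot $t$, the resting factors to its right hold states of $H(t)$. Those to its left hold states of $X_{i-1}(t)$, by the induction hypothesis. So the trajectory is valid, and every state it holds belongs to $X_i$ in the corresponding slot.

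*Step 2: splicing.* For $j\ge1$, let $F_j(s)$ be the least $i$ such that an $(X_{j-1},H)$-valid initial piece has $s_i=s$. Let $G_j(s)$ be the greatest $i$ such that an $(X_{j-1},H)$-valid final piece has $s_i=s$. Missing values are $+\infty$ and $-\infty$, respectively, and we put $F_0=+\infty$ and $G_0=-\infty$. Then $F_j$ is non-increasing in $j$, and $G_j$ is non-decreasing.

If $F_j(s)<G_j(s)$, follow the initial piece, wait in $s$, and follow the final piece. This gives an $(X_{j-1},H)$-valid trajectory $\tau_{j,s}$ that holds $s$ in all slots $t$ with $F_j(s)<t\le G_j(s)$. No valid trajectory holds $s$ in any other slot. Hence
$$X_j(t)=\{s:F_j(s)<t\le G_j(s)\}.\tag{1}$$

*Step 3: $X_j\subseteq X_N$ for all $j$.* Put
$$D_j=\{(s,p)\in S\times S:F_j(s)\le G_j(p)\}.$$
These sets increase with $j$. Say that $s$ *advances* in stage $j$ if $F_j(s)<F_{j-1}(s)$. Let $\mu_j$ be the least value $F_j(s)$ among the states that advance in stage $j$.

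**Claim.** Let $j\ge1$ and $D_{j-1}=D_{j+1}$. If some state advances in stage $j+1$, then some state advances in stage $j$, and $\mu_j<\mu_{j+1}$.

To prove the claim, let $s$ advance in stage $j+1$ with $F_{j+1}(s)=\mu_{j+1}=t$. Initial states already have $F_1=0$, so $t>0$. The initial piece that reaches $s$ at time $t$ ends with a move $s'\to s$ in slot $t$. Since $F_{j+1}(s')<t$, the state $s'$ does not advance in stage $j+1$. Thus $F_j(s')<t$.

If we had $X_j(t)\subseteq X_{j-1}(t)$, the same move would give $F_j(s)\le t$, which is false. So there is some $p\in X_j(t)\setminus X_{j-1}(t)$. By (1), one of two cases occurs.

- $G_{j-1}(p)<t\le G_j(p)$. Then $F_{j+1}(s)=t\le G_{j+1}(p)$, whereas $F_{j-1}(s)>t>G_{j-1}(p)$. So $(s,p)\in D_{j+1}\setminus D_{j-1}$, contrary to the assumption.
- $F_j(p)<t\le F_{j-1}(p)$. Then $p$ advances in stage $j$, and $\mu_j<t$.

This proves the claim.

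The sequence $D_j$ grows at most $m^2$ times. So there is an $i$ with $i+m+1\le N$ and $D_i=\dots=D_{i+m+1}$. Suppose that some state advances in stage $i+m+1$. The claim then gives
$$\mu_{i+1}<\dots<\mu_{i+m+1}.$$
The $m+1$ states attaining these minima are distinct, since the value of a state decreases whenever it advances. This contradicts $|S|=m$. Hence $F_{i+m+1}=F_{i+m}$.

Reversing time exchanges the roles of $F$ and $G$ and transposes the sets $D_j$. The same argument therefore gives $G_{i+m+1}=G_{i+m}$. By (1), $X_{i+m+1}=X_{i+m}$, and the sequence is constant from there on. Together with Step 1, we obtain $H\subseteq X_N$.

*Step 4: the new realisation.* Write $v=v_Lv_R$, where each half consists of $Nm|P|$ complete words. Choose one factor in each complete word of $v_L$ as a *helper*. The helpers form $N$ consecutive *teams*. Each team consists of $|P|$ repetitions of a list that contains, for every $s\in S$, one copy of the component to which $s$ belongs.

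Assign trajectories to the factors of $\alpha v_L$ as follows.

- The factors of $\alpha$ keep their original trajectories.
- A helper for $s$ in team $j$ follows $\tau_{j,s}$, if this trajectory exists.
- Every remaining factor of $v_L$ copies the trajectory of an occurrence of the same component in $\alpha$. There is one, because $\alpha$ is complete.

Treat $v_R\omega$ by the mirror construction, with left and right exchanged and with the same supply $H$. In each slot, let the factors whose trajectories hold a state rest.

In slot $t$, each list of team $j$ holds all states of $X_j(t)$. Since $\top(X_j(t))$ is a product of at most $|P|$ outputs of such states, the resting members of team $j$ have a product of outputs at least $\top(X_j(t))$. Taking $j=N$, the resting factors of $v_L$ supply at least $\top(H(t))$. By symmetry, so do those of $v_R$. Both facts follow from the assigned trajectories alone and do not presuppose that any move is enabled.

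Now consider a factor of $\alpha v_L$ that moves in slot $t$. It needs at most $\top(H(t))\,r_t$ from the right, and $v_R$ provides this. For the left input there are three cases.

- A factor of $\alpha$ has the same factors to its left as before, with the same trajectories.
- A copy has to its left everything that its original has to its left.
- A factor following $\tau_{j,s}$ needs $l_t\top(X_{j-1}(t))$. Team $j-1$ provides this, and for $j=1$ it is just $l_t$.

So all moves in $\alpha v_L$ are enabled, and by symmetry so are those in $v_R\omega$. The moves of slot $t$ thus form one transition of the product. In a test slot nobody moves, and the output is at least $\top(H(t))$, which is at least the original output. All factors end in their final states. ∎

**Lemma 3.5.** *For every finite set $A$ of components, the words over $A$ fall into finitely many classes of $\equiv$, and there is a $b$ such that all of them are $b$-fast.*

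*Proof.* We use induction on $|A|$, the case $A=\emptyset$ being trivial. Call a word a *piece* if it is a single letter or is not complete. By the induction hypothesis for the proper subsets of $A$, all pieces are $b'$-fast for a common $b'$, and each is equivalent to a member of a fixed finite set of components.

Fix $c$. Products of at most $c$ members of this finite set have boundedly many states. By Lemma 3.3 and the remark on grouping, the statement therefore holds for all concatenations of at most $c$ pieces.

Factorise a word as $w=\alpha_1\cdots\alpha_n\beta$ by repeatedly removing the shortest complete prefix. Each $\alpha_i$ consists of two pieces, and $\beta$ is a piece. If $n<2Nm|P|+2$, then $w$ has boundedly many pieces.

Otherwise $\alpha_2\cdots\alpha_{n-1}$ is rich. Fix one rich word $z$. Applying Lemma 3.4 in both directions gives $w\equiv\alpha_1z\alpha_n\beta$. The latter word has at most $|z|+5$ pieces, and Lemma 3.4 transfers its speed to $w$. ∎

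### 3.3 Proof of Theorem 3.1

Let $d$ be the depth, and let $k\ge1$ bound the number of witnesses in a guard. A *pattern* is an ordered set of at most $k$ agents, with a state for each agent and a level for each pair, taken up to isomorphism. Let $P$ consist of all sets of patterns that contain the empty pattern, ordered by inclusion. The *profile* of a set of agents is the set of patterns induced by its subsets.

For $j\in[d]$, let $U\cdot_jV$ be the concatenation of two patterns in which all pairs between $U$ and $V$ have level $j$. Extend this operation to $P$ elementwise, discarding results with more than $k$ agents. Then $(P,\cdot_j)$ is an ordered monoid whose unit is the least element.

A *$0$-block* is a single agent. For $j\ge1$, a *$j$-block* is a maximal interval in which all pairs have level at most $j$. The whole array is a $d$-block. Two distinct $(j-1)$-blocks of one $j$-block are related entirely at level $j$.

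Fix two configurations $c,c'$ with the same layout. We assign to each $j$-block a component with inputs
$$(L_{j+1},R_{j+1},\dots,L_d,R_d)\in P^{2(d-j)}.$$
Here $L_i$ and $R_i$ stand for the profiles of the agents at level $i$ to the left and to the right of the block.

The component of an agent $x$ has state set $Q$, initial state $c(x)$ and final state $c'(x)$. Its output is its own profile. It has a transition from $q$ to $q'$ with a given input if there are a rule $(q,\gamma,q')$ and patterns $U_i\in L_i$, $V_i\in R_i$ such that $x$, in state $q$, satisfies $\gamma$ in
$$U_d\cdot_d\big(\cdots(U_1\cdot_1x\cdot_1V_1)\cdots\big)\cdot_dV_d .$$
Nothing is discarded in this concatenation. For $j\ge1$, the component of a $j$-block is the product, with respect to $\cdot_j$, of the components of its $(j-1)$-blocks, with $L_j$ and $R_j$ fixed to $1$.

The output of every block is its profile. Guards are existential and have at most $k$ witnesses. Hence every step of the protocol is a transition of the component of the whole array, and every transition of this component is a round. This component has only one input. It realises the scenario consisting of that input exactly when $(c,c')\in\mathit{Reach}$.

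We claim that, over all $c$ and $c'$, the components of $j$-blocks fall into finitely many classes and are $b_j$-fast for some $b_j$. For $j=0$ there are only finitely many components. For the induction step, let $A$ contain one representative of each class of $(j-1)$-blocks, and let $b$ be given by Lemma 3.5. By Lemmas 3.3 and 3.5, products of components of $(j-1)$-blocks fall into finitely many classes and are $b\,b_{j-1}$-fast. Fixing $L_j$ and $R_j$ only restricts the scenarios considered, so it preserves both properties.

For $j=d$ we obtain $\mathit{Reach}=\Delta_\parallel^{\,b_d}$. ∎

## 4 Regular topologies

**Theorem 4.1.** *Every regular topology satisfies exactly one of the following statements, and it is decidable which.*

*(a) Every observation protocol has bounded rounds, and a transducer for its reachability relation can be computed.*

*(b) There are an observation protocol and a regular set $L$ such that it is undecidable, given a regular set $\mathcal I$, whether $\mathit{Reach}(\mathcal I)\cap L\neq\emptyset$. In particular, the reachability relation of this protocol is not regular.*

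The two statements clearly exclude each other. We first define the criterion that separates them.

Since the colours are MSO-definable, one can compute a morphism $h$ from $\Lambda^*$ to a finite monoid $M$, and a function $g$, such that for $x<y$
$$\chi_w(x,y)=g\big(h(w_{<x}),\,w_x,\,h(w_{x+1}\cdots w_{y-1}),\,w_y,\,h(w_{>y})\big).$$

The *label* of a position $x$ relative to an interval $J$ containing it is the tuple $(p,r,a,s,q)$ defined as follows. We have $p=h(w_{<x})$, $a=w_x$ and $q=h(w_{>x})$. The elements $r$ and $s$ are the images of the parts of $J$ before and after $x$. There are finitely many labels. For $e\in M$, define
$$g_e\big((p,r,a,s,q),(p',r',a',s',q')\big)=g(p,a,s\,e\,r',a',q').$$

A *stretch* is a factorisation $w=u\,u_1\cdots u_n\,v$ of a layout in which the *segments* $u_i$ are nonempty and have the same idempotent image $e$. Give each position $x$ of a segment its label $\lambda(x)$ relative to that segment. Between distinct positions of $u_1\cdots u_n$, draw an *arc*
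$$x\to y\quad\text{if}\quad\chi_w(y,x)\ne g_e(\lambda(y),\lambda(x)).$$
If at least one full segment separates $y$ on the left from $x$ on the right, then the factor between them has image $s\,e\,r'$, with $s$ from $\lambda(y)$ and $r'$ from $\lambda(x)$. So there is no arc $x\to y$. Thus *an arc goes at most one segment to the left*.

A *crossing* is a directed path from $u_n$ to $u_1$. The topology is *tame* if there is an $n_0$ such that no stretch with at least $n_0$ segments has a crossing. Otherwise it is *wild*.

**Lemma 4.2.** *Tameness is decidable.*

*Proof.* Encode a stretch by inserting separators into its layout. Arcs are MSO-definable, and hence so are directed paths. The stretches that have a crossing therefore form an effectively regular language. The number of separators is unbounded on this language exactly when a trimmed automaton for it has a cycle that reads a separator. ∎

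### 4.1 The tame case

We use Simon's factorisation theorem [17]. It states that every nonempty word has a factorisation tree of height at most $9|M|$ whose leaves are letters, and in which every inner node either has two children or has children that all have the same idempotent image under $h$.

**Proposition 4.3.** *A tame topology satisfies (a).*

*Proof.* Fix a layout $w$. A single position is *$0$-nested*. A set of positions is *$(j+1)$-nested* if it can be partitioned into a sequence of $j$-nested parts, and there are an $e\in M$ and an assignment $\lambda$ of labels to its positions, such that
$$\chi_w(x,y)=g_e(\lambda(x),\lambda(y))$$
whenever the part of $x$ precedes the part of $y$. Parts need not be intervals.

Every nonempty subset of a $j$-nested set is $j$-nested, and every $j$-nested set is $(j+1)$-nested. The union of two adjacent $j$-nested intervals is $(j+1)$-nested: take $e=1$ and the labels relative to the two intervals.

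Consider a stretch whose segments are $j$-nested. Suppose that a directed path leads from segment $i'$ to a segment $i<i'$. Stop it when it first enters segment $i$, and start it at its last earlier visit to a segment numbered at least $i'$. Since arcs go at most one segment to the left, this gives a crossing of the stretch with segments $u_i,\dots,u_{i'}$. Hence every strongly connected component of the arc graph lies within $n_0$ consecutive segments, and is therefore $(j+n_0)$-nested.

List these components so that arcs between them go from earlier to later ones. If the component of $x$ precedes that of $y$, there is no arc $y\to x$. This means that $\chi_w(x,y)=g_e(\lambda(x),\lambda(y))$. So $u_1\cdots u_n$ is $(j+n_0+1)$-nested.

By induction on a factorisation tree, every layout is $d$-nested for $d=9|M|(n_0+1)$. Listing the parts recursively rearranges the agents into a nested array of depth $d$. Let each agent store, in an unchanging part of its state, its label and the element $e$ for each of the $d$ levels. The original colour of a pair is then determined by its colour in the nested array and by the stored data.

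Replacing the colour atoms in the guards accordingly gives a single protocol on the nested array. It has the same steps and rounds as the original protocol on every layout. By Theorem 3.1, the original protocol has bounded rounds.

Finally, compute transducers for $\Delta_\parallel,\Delta_\parallel^2,\dots$ until two consecutive relations coincide. This eventually happens, and the resulting relation is $\mathit{Reach}$. ∎

### 4.2 The wild case

We first show that guards can recognise neighbours on arbitrarily long paths.

**Lemma 4.4.** *For a wild topology there are a finite set of marks and an existential formula $\mathit{succ}(y,z)$ over marks and colours with the following property. For arbitrarily large $n$, some layout can be marked so that $n$ of its agents are designated as cells, and $\mathit{succ}$ is the successor relation of a linear order on the cells.*

*Proof.* Call a directed path $x_0\to\dots\to x_\ell$ of distinct positions in a stretch *direct* if $x_i\to x_j$ implies $j\le i+1$. A shortest crossing of a stretch with $n$ segments is direct and has length at least $n-1$. So there are arbitrarily long direct paths, and we may fix their idempotent $e$.

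Choose a minimal set $B$ of labels such that there are arbitrarily long direct paths with all labels in $B$. Subpaths of direct paths are direct. By minimality, there is therefore a $C\ge1$ such that any $C$ consecutive vertices of such a path carry all labels of $B$.

Call a pair of labels $\beta,\beta'$ *symmetric* if $g_e(\beta,\beta')$ is the converse of $g_e(\beta',\beta)$. Two positions with symmetric labels have arcs in both directions or in neither. Two positions whose labels are not symmetric have an arc in at least one direction.

Take such a path, and let $C\le i<\ell-C$. We claim that $x_{i+1}$ reaches $x_i$ by at most $2C$ arcs between vertices of the path. If all pairs in $B$ are symmetric, then $x_{i+1}\to x_i$. Otherwise let $\beta,\beta'\in B$ be a pair that is not symmetric. Choose
$$a\in[i-C+1,\ i],\qquad a'\in[i+2,\ i+C+1]$$
such that $x_a$ has label $\beta$ and $x_{a'}$ has label $\beta'$. Directness excludes $x_a\to x_{a'}$, so $x_{a'}\to x_a$. Follow the path from $x_{i+1}$ to $x_{a'}$, take this arc, and follow the path from $x_a$ to $x_i$. This proves the claim.

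Mark each $x_i$ with its label and with $i$ modulo $2C+2$. Designate $x_C,\dots,x_{\ell-C}$ as cells. Arcs between marked agents are definable without quantifiers. Let $\mathit{succ}(y,z)$ state that:

- $y$ and $z$ are cells, and $y\to z$;
- $z$ reaches $y$ by at most $2C$ arcs between marked agents;
- the residue of $z$ is the residue of $y$ plus one.

This formula is existential, and by the claim it holds for consecutive cells. Conversely, suppose that it holds for $y=x_i$ and $z=x_j$. Directness gives $i-2C\le j\le i+1$, and the residues then force $j=i+1$. ∎

**Proposition 4.5.** *A wild topology satisfies (b).*

*Proof.* Fix a deterministic Turing machine with a one-way infinite tape and an undecidable halting problem. By adding a step counter, we may assume that on each input it either halts or visits every tape cell.

On a finite tape, the machine is a cellular automaton: the content of a cell at time $t+1$ is determined by its own content and those of its neighbours at time $t$. We let the halting symbol persist, and let the last cell show *overflow* if the head leaves it to the right.

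We use the standard asynchronous simulation [15]. The marks of Lemma 4.4 are stored in the states, and the first and last cells are flagged. Each cell has a local time $t$, and stores its contents at times $t$ and $t-1$ together with $t$ modulo 3. A cell that does not show overflow may advance if each of its neighbours has clock $t$ or $t+1$ modulo 3. It then reads the current or the previous content of that neighbour, respectively. The guards are existential, because neighbours are identified by $\mathit{succ}$.

By induction, the local times of neighbours differ by at most one, and all stored contents are correct. As long as there is no overflow, a cell with least local time can advance.

For an input $z$, let $\mathcal I_z$ contain the configurations in which $\mathit{succ}$ arranges the cells in a single path, its ends are flagged, all clocks are zero, and the cells hold the initial tape for $z$. This set is MSO-definable, and it contains arbitrarily long tapes. Let $L$ be the set of configurations in which some cell shows the halting symbol. There are two cases.

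- If the machine halts on $z$, then on a sufficiently long tape every run is infinite, never shows overflow, and eventually stays in $L$.
- If it does not halt, then every run from $\mathcal I_z$ is finite, avoids $L$, and ends with overflow.

So $L$ is reachable from $\mathcal I_z$ exactly when the machine halts on $z$. A transducer for $\mathit{Reach}$ would decide this. ∎

Lemma 4.2 and Propositions 4.3 and 4.5 prove Theorem 4.1.

## 5 Decision problems

### 5.1 Sure and almost-sure properties

The input to each problem is a protocol, a regular set $\mathcal I$ and, where applicable, a regular set $L$. Let
$$\mathit{Bot}=\{c:\mathit{Reach}(c)\subseteq\mathit{Reach}^{-1}(c)\},\qquad \mathit{Cyc}=\{c:(c,c)\in\Delta\circ\mathit{Reach}\}.$$
These are the configurations in bottom components and on cycles, respectively. For stabilisation, a finite run is regarded as staying in its last configuration.

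| property | formula | equivalent condition |
|---|---|---|
| reachability | $\mathbf{EF}\,L$ | $\mathit{Reach}(\mathcal I)\cap L\ne\emptyset$ |
| recurrent reachability | $\mathbf{EGF}\,L$ | $\mathit{Reach}(\mathcal I)\cap L\cap\mathit{Cyc}\ne\emptyset$ |
| sure termination | $\mathbf{AF}\,T$ | $\mathit{Reach}(\mathcal I)\cap\mathit{Cyc}=\emptyset$ |
| a.s. recurrent reachability | $\mathcal P(\mathbf{GF}\,L)=1$ | $\mathit{Reach}(\mathcal I)\subseteq\overline T\cap\mathit{Reach}^{-1}(L)$ |
| a.s. termination | $\mathcal P(\mathbf F\,T)=1$ | $\mathit{Reach}(\mathcal I)\subseteq\mathit{Reach}^{-1}(T)$ |
| a.s. stabilisation | $\mathcal P(\mathbf{FG}\,L)=1$ | $\mathit{Reach}(\mathcal I)\cap\mathit{Bot}\subseteq L$ |

*Table 2: Properties of length-preserving RTSs. The fourth and fifth conditions are from [10, Section 4.1].*

We call $L$ *universal* if its complement is defined by an existential sentence over states and colours. An example is "all agents have decided". Given regular sets $L_0$ and $L_1$ of consensus configurations, a protocol is *well specified* if for each initial configuration there is an $i$ such that the protocol almost surely stabilises in $L_i$.

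**Corollary 5.1.** *The properties of Table 2, and a.s. reachability of universal sets, are decidable on every tame topology and undecidable on every wild one. On tame topologies, well-specification is decidable too, and the set of initial configurations that a.s. stabilise in $L_i$ is effectively regular.*

*Proof.* On a tame topology, $\mathit{Reach}$ is effectively regular, and hence so are $\mathit{Bot}$ and $\mathit{Cyc}$. This decides every condition of Table 2. The sets $\{c:\mathit{Reach}(c)\cap\mathit{Bot}\subseteq L_i\}$ are effectively regular as well, and well-specification says that they cover $\mathcal I$.

For a universal set $L$, add the existential condition "the configuration is not in $L$" to every guard. The result is an observation protocol that stops at its first visit to $L$. So $L$ is reached almost surely exactly when, in the new protocol, it is reachable from every reachable configuration.

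On a wild topology, take the protocol and the set $L$ from Proposition 4.5. Reachability and recurrent reachability of $L$ hold exactly when the machine halts. The following properties hold exactly when it does not halt:

- sure termination and a.s. termination;
- a.s. stabilisation in $\overline L$;
- a.s. reachability of the universal set "every cell flagged as last shows overflow";
- a.s. recurrent reachability of $\overline L$, after adding rules that leave the state unchanged. ∎

### 5.2 Other guards

For a regular language $G\subseteq\Gamma^*$, a *$G$-test* is a condition $\varphi(c)\in G$, where $c$ is the word of states and $\varphi\colon Q^*\to\Gamma^*$ is a morphism. For suitable $G$, such tests can express that a state is absent or that it occurs an even number of times.

**Proposition 5.2.** *Consider the ordered array. If $G$ is closed under insertion of letters, then every $G$-test is equivalent to a guard. Otherwise reachability is undecidable for protocols that may add $G$-tests to their guards.*

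*Proof.* See Appendix A. ∎

## 6 Conclusions

We have determined the regular topologies on which all observation protocols have an effectively regular reachability relation. On these topologies, iterating the transducer for parallel rounds computes the relation exactly, so the procedures of [10, 19] apply without any abstraction. On every other regular topology, safety is undecidable.

We have not determined the complexity of the decidable problems. Our almost-sure results concern Markov chains and do not cover adversarial schedulers. It also remains open whether the dichotomy extends to topologies defined on trees of unbounded depth.

## References

1. P. A. Abdulla, G. Delzanno, N. Ben Henda, A. Rezine. Regular model checking without transducers. TACAS 2007.
2. D. Angluin, J. Aspnes, D. Eisenstat, E. Ruppert. The computational power of population protocols. *Distributed Computing* 20, 2007.
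3. K. R. Apt, D. Kozen. Limits for automatic verification of finite-state concurrent systems. *Information Processing Letters* 22, 1986.
4. S. van Bergerem, R. Guttenberg, S. Kiefer, C. Mascle, N. Waldburger, C. Weil-Kennedy. Verification of population protocols with unordered data. ICALP 2024.
5. M. Blondin, M. Cadilhac, B. Courchesne, L. Guillou, C. Mascle, I. Vialard. Population protocols over ordered agents. 2026. Cited from memory; no proof here depends on it.
6. A. Bouajjani, B. Jonsson, M. Nilsson, T. Touili. Regular model checking. CAV 2000.
7. P. Czerner, J. Esparza, V. Krasotin, C. Welzel-Mohr. Computing inductive invariants of regular abstraction frameworks. CONCUR 2024.
8. J. Daligault, M. Rao, S. Thomassé. Well-quasi-order of relabel functions. *Order* 27, 2010.
9. E. A. Emerson, V. Kahlon. Reducing model checking of the many to the few. CADE 2000.
10. J. Esparza, V. Krasotin. Regular model checking for systems with effectively regular reachability relation. arXiv:2506.18833, 2025.
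11. J. Esparza, M. Raskin, C. Weil-Kennedy. Parameterized analysis of immediate observation Petri nets. Petri Nets 2019.
12. G. Higman. Ordering by divisibility in abstract algebras. *Proceedings of the London Mathematical Society*, 1952.
13. B. Jonsson, M. Nilsson. Transitive closures of regular relations for verifying infinite-state systems. TACAS 2000.
14. A. Lopez. Labelled well quasi ordered classes of bounded linear clique-width. MFCS 2025. See also M. Dumas, A. Lopez, Well-quasi-ordered classes of bounded clique-width, 2026 (cited from memory).
15. K. Nakamura. Asynchronous cellular automata and their computational ability. *Systems, Computers, Controls* 5, 1974.
16. M. Raskin, C. Weil-Kennedy, J. Esparza. Flatness and complexity of immediate observation Petri nets. CONCUR 2020.
17. I. Simon. Factorization forests of finite height. *Theoretical Computer Science* 72, 1990.
18. I. Suzuki. Proving properties of a ring of finite-state machines. *Information Processing Letters* 28, 1988.
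19. A. W. To, L. Libkin. Recurrent reachability analysis in regular model checking. LPAR 2008.

## A Proof of Proposition 5.2

If $G$ is closed under insertion, then so is $\varphi^{-1}(G)$. By Higman's lemma [12], this language consists of the words that contain one of finitely many scattered subwords. That is an existential condition.

Otherwise, choose words $u,v$ and a letter $a$ with $uv\in G$ and $uav\notin G$. Place two immobile agents at the ends of the array, and let $\varphi$ map their states to $u$ and $v$. Some states will be called *active*. Let $\varphi$ map them to $a$ and erase all remaining states. The resulting test succeeds if no agent is active, and fails if exactly one agent is active.

**Joint steps.** Designate one agent as the *controller*. We implement a joint step $\rho$, in which the controller goes from $p$ to $p'$ while another agent satisfying a guard $\gamma$ goes from $q$ to $q'$. We use four rules.

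1. An agent in $q$ enters the active state $\rho$ if it satisfies $\gamma$, observes the controller in $p$, and the test succeeds.
2. The controller goes from $p$ to a new state $\bar\rho$ if it observes an agent in $\rho$.
3. The agent in $\rho$ goes to $q'$ if it observes the controller in $\bar\rho$.
4. The controller goes from $\bar\rho$ to $p'$ if the test succeeds.

At most one agent is ever active. Once rule 1 has fired, the only possible continuation is rules 2, 3 and 4, in this order. Joint steps are therefore atomic.

**The reduction.** Consider a nondeterministic finite automaton with two one-way heads on the same word. Each transition reads the next letter with one of the heads. The automaton accepts if it is in a final state after both heads have read the whole word. Emptiness is undecidable for these automata: given an instance $(f_1,f_2)$ of Post's correspondence problem, such an automaton can accept the nonempty words $z$ with $f_1(z)=f_2(z)$.

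Write an arbitrary input word on consecutive agents, preceded by a start agent. For each head, each of these agents has the status *unread*, *current* or *read*. Initially the start agent is current for both heads, and all input agents are unread. The controller stores the state of the automaton.

A transition that reads a letter with head $i$ is simulated by two joint steps. First, an agent that carries this letter, is unread for head $i$, and observes the current agent of head $i$ to its left becomes current. Second, the current agent of head $i$ that observes another one to its right becomes read.

Let $L$ require that the controller is in a final state of the automaton and that no status is unread. The heads only move right, so a skipped agent stays unread forever. Hence $L$ is reachable exactly when the automaton accepts some word. ∎
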